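\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\hA}{\hat{\mathbf{A}}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
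\newcommand{\bv}{\mathbf{v}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\KCH}{KCH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cordpic}[2]{\begin{tikzpicture}[baseline=19,scale=.6]
\draw[->] (0,#1) -- (2.5,#1) to[out=0,in=0,looseness=1.5] (2.5,#2) -- (1.05,#2);
\fill[white] (1,#1) circle (.16);
\fill[white] (2,#1) circle (.16);
\fill[white] (2,#2) circle (.16);
\foreach \i in {0,1,2} {\draw[very thick,->] (\i,0) -- (\i,2.6);}
\end{tikzpicture}}

\title{Knot contact homology from heavy webs: a direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster and Zaimi proved that the HOMFLYPT difference module of a knot specializes at $q=1$ to degree 0 abelianized knot contact homology, and that for a link one obtains a graded piece of this algebra. We give a simpler proof of both statements, which needs neither an identification of webs with a quantum group nor the PBW theorem. Nakayama's lemma and a count in an exterior algebra show that each half of a braid closure contributes a polynomial ring. The relations that glue the two halves are then Ng's matrix equations.
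\end{abstract}
\maketitle

\section{Introduction}

In \cite{WZ}, Webster and Zaimi compare two invariants of a link $L$ with $r$ components. One is knot contact homology, which comes from the conormal bundle of $L$ and can be computed from a braid \cite{EENS,Ng14}. The other is the \textbf{HOMFLYPT difference module} $\sH_q(L)$, which builds on work of Gaiotto, Kannagi and Sanjurjo on the planar limit of Chern--Simons theory \cite{GKS}. It is spanned by webs in which the components of $L$ carry formal labels $m_1,\dots,m_r$, up to integer shifts. The operators $\nu_c=q^{m_c}$ and $\Lambda_c\colon m_c\mapsto m_c-1$ make it a module over a quantum torus.

The annihilator $I_q(L)$ of the class $[L]$ of the link itself consists of recursions for its antisymmetrically colored HOMFLYPT polynomials. These polynomials are $q$-holonomic \cite{GLL}, and the classical limit of their recursions is predicted in \cite{AV,AENV} to cut out the augmentation variety.

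The unknot already shows how the comparison works (compare \cite[\S1]{WZ}). Write $O_m$ for the unknot labeled $m$. Join its two sides by an edge labeled $1$, so that the two halves of the circle are labeled $m$ and $m+1$. The new edge forms a bigon with either half, and removing one bigon or the other gives
\[[N-m]\,O_m=[m+1]\,O_{m+1}.\]
Put $g=q^N$, multiply by $q-q^{-1}$ and set $q=1$. The result is $g\nu^{-1}-g^{-1}\nu=(\nu-\nu^{-1})\Lambda^{-1}$. After a change of variables, this is the relation $U-\mu=\lambda(1-\mu)$ of knot contact homology.

In general, let $\sH(L)$ be the specialization of $\sH_q(L)$ at $q=1$. Let $\KCH(L)$ be the abelianized degree 0 knot contact homology, with scalars extended to $\T_r=\C[g^{\pm1},\nu_c^{\pm1},\Lambda_c^{\pm1}]$ along
\begin{equation}\label{eq:sub}
\mu_c\mapsto\nu_c^{-2},\qquad U\mapsto g^{-2},\qquad \lambda_c\mapsto-g^{-1}\Lambda_c^{-1}.
\end{equation}
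This algebra has a $\Z^r$-grading, recalled in Section~\ref{sec:background}, which is trivial for a knot.

\begin{itheorem}[Webster--Zaimi]\label{thm:main}
For every link $L$ there is an isomorphism of $\T_r$-modules
\[\sH(L)\cong\KCH(L)_0\]
that sends $[L]$ to $1$. In particular, $\sH(K)\cong\KCH(K)$ for a knot $K$. For every link, the specialization $I(L)$ of $I_q(L)$ lies in the augmentation ideal $\mathsf{Au}_L=\ker(\T_r\to\KCH(L))$.
\end{itheorem}

The main difficulty is to show that $\sH(L)$ has no relations beyond the expected ones. It is built from lattices in modules over $\C(q)$, where a relation may be divided by $q-1$ before it is specialized. The proof in \cite{WZ} uses mixed skew Howe duality to identify the relevant category of webs with an idempotented quantum group. It then invokes the PBW theorem and an integral form. After that, it checks the braid action on each type of generator, rescales the generators, constructs maps in both directions, and adapts the argument to links.

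We never determine the structure of that category. We study only the two modules attached to the halves of a braid closure. Each lies between two explicit lattices, and Nakayama's lemma shows that all lattices in this range have the same specialization, which in each weight is a graded piece of a polynomial ring (Proposition~\ref{prop:symbol}). The only input from representation theory is that webs can be evaluated on exterior powers. The tensor product of the two modules can then be read off from a table with four rows (Lemma~\ref{lem:table}). No inverse map has to be constructed, and knots and links are treated together.

Several ingredients are borrowed. Cutting a light strand in two and sliding one half around the closure is an idea of \cite[\S\S3.1--3.2]{WZ}, and goes back to Ng's description of the braid action by arcs in a punctured disk \cite{Ng05,Ng14}. The local calculus of light strands, and their transparency to each other in the planar limit, appear in \cite{GKS}; for closed curves, see \cite{Tur}. We also use the descending diagrams of \cite{LM}, and Lemma~\ref{lem:indep} is a form of the familiar stable range argument in Howe duality. No result of \cite{WZ} is used beyond the construction of $\sH_q(L)$.

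\section{Heavy skein modules}

\subsection{Webs with heavy strands}\label{sec:webs}
Regard $g=q^N$ and $\nu_c=q^{m_c}$ as independent variables, and put
\[\Bbbk=\C(q)[g^{\pm1},\nu_c^{\pm1}],\qquad \Bbbk'=\C[q]_{(q-1)}[g^{\pm1},\nu_c^{\pm1}],\qquad z=q-q^{-1},\qquad [a]=\frac{q^a-q^{-a}}{z}.\]
The specialization at $q=1$ of a $\Bbbk'$-module $X$ is $\overline X=X/zX$. The sign $\doteq$ marks an equation that is exact once its terms are multiplied by suitable powers of $q$.

A \textbf{web} is an oriented trivalent ribbon graph with labeled edges, such that the incoming and outgoing labels at each vertex have the same sum. An edge is \textbf{light} if its label is in $\Z_{\ge0}$, and \textbf{heavy} if its label is in some $m_c+\Z$. The heavy edges form a framed tangle $T$, and we speak of a web \emph{on} $T$. We take $\Bbbk$-linear combinations of webs on $T$ modulo isotopy and the MOY relations \cite{MOY,CKM,QS}. The product $DD'$ is $D$ stacked on top of $D'$.

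Here are the relations that we use. For any label $\ell$, let
\[x\colon \ell+1\to\ell\otimes1,\qquad y\colon\ell\otimes1\to\ell+1\]
be the split and the merge, and let $x',y'$ be their mirror images. Splits and merges are associative. The bigon and square relations say that
\begin{gather}
yx=[\ell]\quad\text{and}\quad\tr(xy)=[N-\ell]\qquad\text{on }\ell,\label{eq:bigon}\\
(y\otimes\id)(\id\otimes xy)(x\otimes\id)=xy+[\ell-1]\qquad\text{on }\ell\otimes1,\label{eq:square}
\end{gather}
where $\tr$ closes up the rightmost strand. In particular, a circle labeled $1$ has value $[N]$. The positive and negative crossings with a strand labeled $1$ are
\begin{equation}\label{eq:cross}
\chi^\pm=\begin{cases}xy'-q^{\pm1}(y'\otimes\id)(\id\otimes x)&\text{on }1\otimes\ell,\\
x'y-q^{\pm1}(\id\otimes y)(x'\otimes\id)&\text{on }\ell\otimes1.\end{cases}
\end{equation}
In $\chi^+$, the strand that starts at the bottom left is in front.

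\begin{lemma}\label{lem:local}
The following identities hold.
\begin{enumerate}
\item The difference $\chi^+-\chi^-$ is $-z(y'\otimes\id)(\id\otimes x)$ on $1\otimes\ell$, and $-z(\id\otimes y)(x'\otimes\id)$ on $\ell\otimes1$. For $\ell=1$ it is $-z$. A curl of sign $\pm$ on an edge labeled $1$ equals $(-g)^{\pm1}$.
\item $y\chi^\pm=q^{\mp\ell}y'$ on $1\otimes\ell$, and $\chi^\pm x=q^{\mp\ell}x'$ on $\ell+1$.
\item $(\id\otimes\chi^\pm)(x\otimes\id)x\doteq(x\otimes\id)x$ and $y(y\otimes\id)(\id\otimes\chi^\pm)\doteq y(y\otimes\id)$. On $\ell\otimes1$,
\[xy=(y\otimes\id)(\id\otimes\chi^\pm)(x\otimes\id)+q^{\pm\ell}.\]
\item If $\theta$ is a positive full twist of a strand with labels in $m_c+\Z$, then $x\theta\doteq-g\nu_c^{-2}\,\theta x$ and $\theta y\doteq-g\nu_c^{-2}\,y\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:cross} and $[N-1]-q^{\pm1}[N]=-g^{\pm1}$. In (2), associativity and \eqref{eq:bigon} give the coefficient $[\ell+1]-q^{\pm1}[\ell]=q^{\mp\ell}$. The first two identities of (3) follow from associativity and the case $\ell=1$ of (2). For the third, expand the crossing and use \eqref{eq:square} and $[\ell-1]-q^{\pm1}[\ell]=-q^{\pm\ell}$. Finally, pushing a full twist through a vertex puts a full twist on each branch and two positive crossings between them, so (4) follows from (1) and (2).
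\end{proof}

We also need the standard \textbf{evaluation} of webs \cite[\S\S3,\,6]{CKM}, \cite{QS}. Substitute integers for $N$ and the $m_c$, so that all labels lie between $0$ and $N$. A web then defines a map between tensor products of the quantum exterior powers $\bigwedge_q^\ell\C^N$ and their duals, compatibly with isotopy and the MOY relations. In the monomial bases, merges, splits and the crossings \eqref{eq:cross} have entries in $\Z[q^{\pm1}]$. At $q=1$ they become the product and coproduct of the exterior algebra and the flip of tensor factors, up to signs that depend only on the labels.

\subsection{Cord diagrams}\label{sec:cords}
Consider $n$ parallel heavy strands oriented upward. If the strand in position $i$ has labels in $m_c+\Z$, write $\nu(i)=\nu_c$ and $\mu(i)=\nu_c^{-2}$.

Let $\sx_i$ be the web in which an edge labeled $1$ splits off the right side of strand $i$ and runs to the far right, behind the other strands. Let $\sy_i$ be $\nu(i)^{-1}$ times the web in which such an edge arrives along the same path and merges into strand $i$. We call $\sx_i$ and $\sy_i$ \textbf{half-cords}.

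\begin{definition}
A \textbf{cord diagram} is obtained by placing half-cords at distinct heights, joining their free ends by a framed oriented tangle labeled $1$ that lies to the right of all heavy strands, and multiplying by one factor of $z$ for each component of this tangle. The components are arcs and circles.
\end{definition}

The basic examples are $\alpha_{ij}=z\,\sy_j\sx_i$ and $\hat\alpha_{ij}=z\tr(\sx_i\sy_j)$. For $n=3$, for instance,
\[\alpha_{12}=z\nu(2)^{-1}\;\cordpic{.6}{1.8},\qquad\qquad\hat\alpha_{12}=z\nu(2)^{-1}\;\cordpic{1.8}{.6}.\]
If $i\ne j$, sliding one half-cord of $\hat\alpha_{ij}$ past the other creates a curl, which is negative for $i<j$ and positive for $i>j$. Together with \eqref{eq:bigon}, this gives
\begin{equation}\label{eq:alpha}
\begin{gathered}
\hat\alpha_{ij}=-g^{-1}\alpha_{ij}\quad(i<j),\qquad\hat\alpha_{ij}=-g\,\alpha_{ij}\quad(i>j),\\
\alpha_{ii}\doteq1-\mu(i),\qquad\hat\alpha_{ii}\doteq g\mu(i)-g^{-1}.
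\end{gathered}
\end{equation}

\subsection{The difference module}\label{sec:module}
Write $L$ as the closure of an upward braid $\beta$ on $n$ strands, with the closing arcs drawn on the right. The strand that starts at position $i$ ends at position $\pi(i)$. Let $c(i)$ be the component containing the $i$th closing arc. Let $n_c$ be the number of strands of component $c$, and let $w_c$ be its writhe when the other components are deleted. To obtain the zero framing, insert $h_i$ full twists at the foot of strand $i$, where $\sum_{c(i)=c}h_i=-w_c$. Denote these twists collectively by $\Theta$.

Cut the closure just above $\beta$. The upper half $T_+$ consists of $n$ nested caps, and the lower half $T_-$ consists of $\beta\Theta$ placed on $n$ nested cups. From left to right, the cut meets $L$ at points $1,\dots,n,\bar n,\dots,\bar1$.

Let $\mathsf S$ be the following $\Bbbk'$-linear category of webs. An object is a pair $(\bu,\bp)\in\Z^n\times\Z^n$, which assigns the label $m_{c(i)}+u_i$ to $i$ and the label $m_{c(i)}+p_i$ to $\bar\imath$. The morphisms are generated by webs $\gamma_{ab}$, one for each ordered pair of distinct points. Here $\gamma_{ab}$ is $z$ times an edge labeled $1$ from $a$ to $b$, passing behind the strands in between.

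By Lemma~\ref{lem:local}(1,2), the framing of this edge and the way it winds around its endpoints change $\gamma_{ab}$ only by a unit of $\Bbbk'$. We may therefore normalize the generators as follows:
\begin{itemize}
\item $\gamma_{ij}$ is $\alpha_{ij}$, drawn on the left $n$ strands;
\item $\gamma_{\bar\imath\bar\jmath}$ is $\alpha_{ij}$ rotated by $180^\circ$ in the page, drawn on the right $n$ strands;
\item $\gamma_{\bar\imath j}$ and $\gamma_{i\bar\jmath}$ are horizontal edges multiplied by $z\nu(j)^{-1}$. Here $i=j$ is allowed.
\end{itemize}

Webs on $T_+$ form a right $\mathsf S$-module, and webs on $T_-$ form a left $\mathsf S$-module. Let $C_\pm$ be the submodule generated by the bare tangle $T_\pm$ with all its labelings.

\begin{definition}[{\cite[\S\S2.5--2.6]{WZ}}]
The difference module is $\sH_q(L)=C_+\otimes_{\mathsf S}C_-$, and $\sH(L)=\overline{\sH_q(L)}$. The operator $\Lambda_c$ replaces $m_c$ by $m_c-1$ in labels and coefficients. The class $[L]$ is the bare link with labels $m_c$.
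\end{definition}

\begin{remark}
In \cite{WZ} the modules are presented by ladders and braid automorphisms, and are then described geometrically as above. The presentation plays no role here, since we use only isotopy, the relations of Section~\ref{sec:webs}, and evaluation. The twists are placed above the cut in \cite{WZ}. By Lemma~\ref{lem:local}(4), moving them across it rescales the action of each generator on both modules by the same unit, so the tensor product is unchanged.
\end{remark}

\subsection{Planar limit}\label{sec:limit}
Let $\cP=\C[g^{\pm1},\nu_c^{\pm1}][a_{ij}:i\ne j]$, graded by $\Z^n$ with $\deg a_{ij}=e_j-e_i$. With $U=g^{-2}$, Ng's matrices are
\begin{equation}\label{eq:A}
\bA_{ij}=\begin{cases}a_{ij}&i<j,\\1-\mu(i)&i=j,\\-\mu(j)a_{ij}&i>j,\end{cases}\qquad\qquad
\hA_{ij}=\begin{cases}Ua_{ij}&i<j,\\U-\mu(i)&i=j,\\-\mu(j)a_{ij}&i>j.\end{cases}
\end{equation}

A cord diagram can be drawn on $n$ parallel strands, on the upward parts of the caps of $T_+$, or just above the braid in $T_-$. Everything in this subsection applies in all three settings.

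Fix the labels at the bottom and top of the diagram, and let $\bv\in\Z^n$ be the top labels minus the bottom labels. Let $F$ be the $\Bbbk'$-span of the cord diagrams with these labels. For a family $B=(b_{ij})_{i\neq j}$ of nonnegative integers, put $|B|=\sum b_{ij}$ and $\alpha^B=\prod\alpha_{ij}^{b_{ij}}$, with the factors in a fixed order. Let $E\subseteq F$ be the span of the $\alpha^B$ with $\sum b_{ij}(e_j-e_i)=\bv$. Write $E_d$ and $F_d$ for the spans of those diagrams that have at most $d$ arcs.

\begin{lemma}\label{lem:separate}
Modulo $zF_d$, a cord diagram with at most $d$ arcs equals the product of its components, taken in any order.
\end{lemma}
\begin{proof}
The following two moves preserve the class modulo $zF_d$.

First, switch a crossing between two different components. The error is $\pm z$ times the smoothing. The smoothing has the same number of arcs and no more components, so the error is in $zF_d$.

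Second, interchange the heights of two consecutive half-cords that belong to different arcs, letting their ends cross on the right. If they lie on different heavy strands, this is an isotopy. If they lie on the same strand, apply Lemma~\ref{lem:local}(3). Apart from a power of $q$, the only possible error is a term in which the two arcs have been joined into one. That term has a spare factor of $z$.

Use the second move to make the ends of each arc consecutive, with the arcs in the desired order. Use the first to put the components in separate layers. An isotopy now moves them into disjoint horizontal bands.
\end{proof}

\begin{lemma}\label{lem:indep}
The webs $\alpha^B$ are linearly independent over $\Bbbk$.
\end{lemma}
\begin{proof}
A relation $\sum_{|B|\le d}f_B\alpha^B=0$ follows from finitely many local relations. It can therefore be evaluated whenever the integers substituted for the $m_c$ are large and $N$ is large compared with them. Unbend the caps or cups, if there are any, and cancel the invertible map $\beta\Theta$ in the case of $T_-$. We obtain a relation among operators on $\bigotimes_i\bigwedge_q^{\ell_i}\C^N$, where we may assume that $\ell_i\geq d$ and $N\ge\sum\ell_i$.

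We claim that these operators are independent. Once the scalars $z\nu(j)^{-1}$ are dropped, their entries lie in $\Z[q^{\pm1}]$, so it is enough to check this at $q=1$. Identify $(\bigwedge\C^N)^{\otimes n}$ with the exterior algebra on generators $\xi_{is}$, where $1\le i\le n$ and $1\le s\le N$. Then $\alpha_{ij}$ becomes
\[\pm\sum_s\xi_{js}\,\partial/\partial\xi_{is}.\]
Choose disjoint sets $S_i\subseteq\{1,\dots,N\}$ with $|S_i|=\ell_i$, and let $\omega=\prod_i\prod_{s\in S_i}\xi_{is}$. Call $\xi_{js}$ \emph{displaced of type $(i,j)$} if $s\in S_i$ and $i\ne j$.

Each $\alpha_{ij}$ adds at most one displaced factor to a monomial, and an added factor has type $(i,j)$. Hence every monomial of $\alpha^B\omega$ has at most $|B|$ displaced factors. Those with exactly $|B|$ have $b_{ij}$ factors of each type $(i,j)$. Such monomials do occur, with coefficient $\pm\prod b_{ij}!$, because the operators $\xi_{js}\,\partial/\partial\xi_{is}$ commute for distinct $s$. So the vectors $\alpha^B\omega$ are independent by triangularity, which proves the claim.

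Thus each Laurent polynomial $f_B$ vanishes under all these substitutions, and so $f_B=0$.
\end{proof}

\begin{proposition}\label{prop:symbol}
There is a $\Bbbk'$-linear \textbf{symbol map} $\sym\colon F\to\cP_\bv$, where $q$ acts on $\cP$ by $1$, with the following properties.
\begin{enumerate}
\item It induces an isomorphism $\overline X\cong\cP_\bv$ for every $\Bbbk'$-module $X$ with $E\subseteq X\subseteq F$.
\item The symbol of a cord diagram does not depend on the integer parts of the labels, and is the product of the symbols of its components.
\item $\sym(\alpha_{ij})=\bA_{ij}$ and $\sym(\hat\alpha_{ij})=-g\hA_{ij}$ for all $i,j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Smoothing a crossing creates at most one new component, so the skein relation between cord diagrams has coefficients in $\Bbbk'$. By the usual induction on the number of crossings, $F_d$ is spanned by diagrams whose tangle is descending. The components of such a tangle are unknotted and lie in separate layers. Each circle contributes $z[N]=g-g^{-1}$, and framings contribute powers of $-g$. What remains is determined by the sequence of half-cords and the way they are paired. Hence $F_d$ is finitely generated.

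An unknotted arc is $\alpha_{ij}$ or $\hat\alpha_{ij}$, up to a power of $-g$. So Lemma~\ref{lem:separate} and \eqref{eq:alpha} give $F_d=E_d+zF_d$. By Nakayama's lemma \cite[Cor.~2.5]{AM}, the finitely generated module $F_d/E_d$ is killed by an element of $1+z\Bbbk'$. Therefore
\[\text{for every $f\in F$ there is $u\in1+z\Bbbk'$ with $uf\in E$.}\]

Let $E\subseteq X\subseteq F$ and $f\in X$. Then $f=uf+(1-u)f\in E+zX$, so $\overline E\to\overline X$ is surjective. If moreover $zf\in E$, then $zf=z(uf)+(1-u)zf\in zE$, so this map is injective. By Lemma~\ref{lem:indep}, the assignment $\alpha^B\mapsto\prod\bA_{ij}^{b_{ij}}$ is an isomorphism $\overline E\cong\cP_\bv$. Taking $X=F$ defines $\sym$, and (1) follows.

The reduction modulo $z$ just described involves the integer parts of the labels only through powers of $q$. This gives the first claim of (2). Lemma~\ref{lem:separate} shows that $\alpha^B\alpha^{B'}\equiv\alpha^{B+B'}$, so $\sym$ is multiplicative, and the same lemma then gives the second claim. Part (3) follows by comparing \eqref{eq:alpha} with \eqref{eq:A}.
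\end{proof}

\section{Comparison with knot contact homology}

\subsection{Background on knot contact homology}\label{sec:background}
We recall the presentation of \cite[Th.~1.3]{EENS}, in the conventions of \cite[\S3 and Appendix]{Ng14}. For the moment, treat $\mu(1),\dots,\mu(n)$ as independent variables. The braid group acts on $\Z[\mu(i)^{\pm1},a_{ij}]$ by automorphisms $\phi_\beta$, and there are matrices $\Phi^L_\beta,\Phi^R_\beta$ over this ring such that
\begin{gather}
\phi_\beta(\mu(i))=\mu(\pi(i)),\qquad\phi_\beta(\bA)=\Phi^L_\beta\bA\Phi^R_\beta,\label{eq:phi}\\
\Phi^L_{\beta\beta'}=\phi_\beta(\Phi^L_{\beta'})\,\Phi^L_\beta,\qquad\Phi^R_{\beta\beta'}=\Phi^R_\beta\,\phi_\beta(\Phi^R_{\beta'}).\label{eq:chain}
\end{gather}
These rules determine everything from the matrices of the generators. For $\sigma_k^{\pm1}$, the matrices differ from the identity only in rows and columns $k,k+1$, where they are
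\begin{equation}\label{eq:blocks}
\begin{aligned}
\Phi^L_{\sigma_k}&:\begin{pmatrix}\bA_{k+1,k}/\mu(k)&1\\1&0\end{pmatrix},&\qquad
\Phi^R_{\sigma_k}&:\begin{pmatrix}-\bA_{k,k+1}&1\\1&0\end{pmatrix},\\
\Phi^L_{\sigma_k^{-1}}&:\begin{pmatrix}0&1\\1&-\bA_{k,k+1}\end{pmatrix},&
\Phi^R_{\sigma_k^{-1}}&:\begin{pmatrix}0&1\\1&\bA_{k+1,k}/\mu(k+1)\end{pmatrix}.
\end{aligned}
\end{equation}

Now set $\mu(i)=\mu_{c(i)}$ and apply \eqref{eq:sub}. Call the smallest index $i$ in each component \emph{leading}. Let $\bL$ be the diagonal matrix whose entry at the leading index of $c$ is
\begin{equation}\label{eq:Lambda}
\lambda_c\,\mu_c^{w_c}\,U^{(n_c-w_c-1)/2}=(-g)^{w_c-n_c}\,\nu_c^{-2w_c}\Lambda_c^{-1},
\end{equation}
and whose other diagonal entries are $1$. The equality holds because $n_c-w_c$ is odd, this being the parity condition for an $n_c$-cycle. Then $\KCH(L)$ is the quotient of $\cP[\Lambda_c^{\pm1}]$ by the entries of the equations
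\begin{equation}\label{eq:KCH}
\hA=\bL\,\Phi^L_\beta\,\bA,\qquad\bA=\hA\,\Phi^R_\beta\,\bL^{-1}.
\end{equation}
The remaining relation of \cite{EENS}, namely $\bA=\bL\,\phi_\beta(\bA)\bL^{-1}$, follows from these two. The $\Z^r$-grading is given by $\deg a_{ij}=e_{c(j)}-e_{c(i)}$, with $\T_r$ in degree $0$.

\subsection{Braids}
The matrices $\Phi^L_\beta$ and $\Phi^R_\beta$ record what happens to a half-cord when it is pushed up through $\beta$.

\begin{lemma}\label{lem:braid}
For any braid $\beta$ with labeled heavy strands, there are $\Bbbk'$-linear combinations of cord diagrams $\tilde\Phi^L_{ij}$ and $\tilde\Phi^R_{ij}$, with symbols $(\Phi^L_\beta)_{ij}$ and $(\Phi^R_\beta)_{ij}$, such that
\[\beta\,\sx_i=\sum_j\tilde\Phi^L_{ij}\,\sx_j\,\beta,\qquad\beta\,\sy_j=\sum_i\sy_i\,\tilde\Phi^R_{ij}\,\beta.\]
The variables $\mu(i)$ in the symbols refer to positions at the top of $\beta$.
\end{lemma}
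\begin{proof}
First consider a positive crossing $\sigma$, and number its two positions $1,2$. Half-cords at other positions slide past it. Let $\eta$ be the variable $\nu_c$ of the rear strand, so that $\eta=\nu(2)$ below $\sigma$ and $\eta=\nu(1)$ above it. Let $\sx_1^\circ,\sy_1^\circ$ be the variants of $\sx_1,\sy_1$ that pass in front of strand $2$. By isotopy,
\begin{equation}\label{eq:iso}
\sigma\sx_2=\sx_1\sigma,\qquad\sigma\sx_1^\circ=\sx_2\sigma,\qquad\sigma\sy_2=\sy_1\sigma,\qquad\sigma\sy_1^\circ=\sy_2\sigma.
\end{equation}
Below $\sigma$, let $\rho$ be the plain edge from strand $1$ to strand $2$, and let $\rho'$ be the one from $2$ to $1$. Lemma~\ref{lem:local}(2) gives
\begin{equation}\label{eq:rung}
z\rho\doteq\alpha_{12}\doteq\eta^2z\,\sy_2\sx_1^\circ,\qquad \eta\,\nu(1)^{-1}z\rho'\doteq\eta^2\alpha_{21}\doteq z\,\sy_1^\circ\sx_2.
\end{equation}
Lemma~\ref{lem:local}(1) gives $\sx_1^\circ=\sx_1-z\rho\,\sx_2$ and $\sy_1^\circ=\sy_1+\eta\,\nu(1)^{-1}z\,\sy_2\rho'$. Hence
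\begin{equation}\label{eq:front}
\sx_1^\circ\doteq\sx_1-\alpha_{12}\sx_2,\qquad\sy_1^\circ\doteq\sy_1+\eta^2\sy_2\alpha_{21}.
\end{equation}
Multiplying \eqref{eq:iso} by $\sigma^{-1}$ on both sides and substituting \eqref{eq:front} gives the second row of \eqref{eq:blocks}. Next, \eqref{eq:iso} and \eqref{eq:rung} give $\sigma\alpha_{12}\doteq\eta^2\alpha_{21}\sigma$ and $\eta^2\sigma\alpha_{21}\doteq\alpha_{12}\sigma$. So \eqref{eq:front} yields
\[\sigma\sx_1\doteq(\sx_2+\eta^2\alpha_{21}\sx_1)\sigma,\qquad\sigma\sy_1\doteq(\sy_2-\sy_1\alpha_{12})\sigma,\]
which gives the first row.

Now suppose that the lemma holds for $\beta$. Then
\[\beta\alpha_{ij}=\Bigl(\sum_{k,l}z\,\sy_l\,\tilde\Phi^R_{lj}\tilde\Phi^L_{ik}\,\sx_k\Bigr)\beta.\]
By Proposition~\ref{prop:symbol} and \eqref{eq:phi}, the bracket has symbol $(\Phi^L_\beta\bA\Phi^R_\beta)_{ij}=\phi_\beta(\bA_{ij})$. To push a half-cord through $\beta\sigma_k^{\pm1}$, push it through $\sigma_k^{\pm1}$, and then push the resulting half-cords and their coefficients through $\beta$. On symbols, this is the recursion \eqref{eq:chain}.
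\end{proof}

Comparing labels in the lemma shows that $(\Phi^L_\beta)_{ij}$ has degree $e_j-e_{\pi(i)}$ and $(\Phi^R_\beta)_{ij}$ has degree $e_{\pi(j)}-e_i$. For the twists, put
\[\kappa_i=\bigl(-g\nu(i)^{-2}\bigr)^{-h_i},\qquad\bk=\diag(\kappa_1,\dots,\kappa_n).\]
Lemma~\ref{lem:local}(4) gives
\begin{equation}\label{eq:twist}
\Theta\,\sx_i\doteq\kappa_i\,\sx_i\Theta,\qquad\Theta\,\sy_j\doteq\kappa_j^{-1}\sy_j\Theta.
\end{equation}

\subsection{Comparison}
We can now describe both modules at $q=1$. Write $\pi\bp=\sum p_ie_{\pi(i)}$.

\begin{lemma}\label{lem:table}
The symbol map gives isomorphisms
\[\overline{C}_+(\bu,\bp)\cong\cP_{\bp-\bu},\qquad\overline{C}_-(\bu,\bp)\cong\cP_{\bu-\pi\bp}.\]
The generators of $\mathsf S$ act by multiplication by the elements in the following table. The last column is the value of $\bp$ above the generator minus its value below.
\[\renewcommand{\arraystretch}{1.3}
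\begin{array}{c|c|c|c}
&\text{on }\overline C_+&\text{on }\overline C_-&\delta\\\hline
\gamma_{ij}&\bA_{ij}&\bA_{ij}&0\\
\gamma_{\bar\imath j}&-g\hA_{ij}&(\bk\,\Phi^L_\beta\bA)_{ij}&e_i\\
\gamma_{i\bar\jmath}&\bA_{ij}&(-g\hA\Phi^R_\beta\,\bk^{-1})_{ij}&-e_j\\
\gamma_{\bar\imath\bar\jmath}&\bA_{ij}&(\bk\,\Phi^L_\beta\bA\Phi^R_\beta\,\bk^{-1})_{ij}&e_i-e_j
\end{array}\]
\end{lemma}
\begin{proof}
Let $D$ be a cord diagram on the upward parts of $T_+$. An endpoint on $\bar\imath$ slides over its cap and arrives on strand $i$ above $D$. This is a planar isotopy, so it does not affect framings, and we get
\[D\gamma_{ij}=D\alpha_{ij},\qquad D\gamma_{\bar\imath j}=z\tr(\sx_iD\sy_j),\qquad D\gamma_{i\bar\jmath}=z\,\sy_jD\sx_i,\qquad D\gamma_{\bar\imath\bar\jmath}=\alpha_{ij}D.\]
On $T_-$, consider $G=D\beta\Theta$. An endpoint on $\bar\imath$ now slides around its cup and arrives below $G$, so
\[\gamma_{ij}G=\alpha_{ij}G,\qquad\gamma_{\bar\imath j}G=z\,\sy_jG\sx_i,\qquad\gamma_{i\bar\jmath}G=z\tr(\sx_iG\sy_j),\qquad\gamma_{\bar\imath\bar\jmath}G=G\alpha_{ij}.\]
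By \eqref{eq:twist} and Lemma~\ref{lem:braid}, these are again combinations of cord diagrams above $\beta\Theta$. For example,
\[\gamma_{\bar\imath j}G\doteq\kappa_i\sum_k\bigl(z\,\sy_jD\tilde\Phi^L_{ik}\sx_k\bigr)\beta\Theta,\qquad
\gamma_{i\bar\jmath}G\doteq\kappa_j^{-1}\sum_l z\tr\bigl(\sx_iD\sy_l\tilde\Phi^R_{lj}\bigr)\beta\Theta.\]
Thus, on either half, the span of the cord diagrams is stable under $\mathsf S$. It contains the bare tangles, so $C_\pm\subseteq F$. Also $E\subseteq C_\pm$, because $\gamma_{ij}=\alpha_{ij}$. Part (1) of Proposition~\ref{prop:symbol} gives the isomorphisms, and parts (2) and (3), applied to the formulas above, give the two middle columns. The last column holds because the strands $\bar\imath$ are oriented downward.
\end{proof}

To keep track of the labels $\bp$, adjoin invertible variables $t_1,\dots,t_n$ to $\cP$, with $\deg t_i=e_{\pi(i)}-e_i$. Put
\[\tau_i=-g^{-1}\kappa_it_i,\qquad\bt=\diag(\tau_1,\dots,\tau_n).\]
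Let $\cR$ be the quotient of $\cP[t_i^{\pm1}]$ by the entries of
\begin{equation}\label{eq:R}
\hA=\bt\,\Phi^L_\beta\,\bA,\qquad\bA=\hA\,\Phi^R_\beta\,\bt^{-1}.
\end{equation}
These entries are homogeneous, so $\cR$ is $\Z^n$-graded. It is a $\T_r$-algebra through $\Lambda_c=\prod_{c(i)=c}t_i^{-1}$.

\begin{theorem}\label{thm:R}
There is an isomorphism of $\T_r$-modules $\sH(L)\cong\cR_0$ that sends $[L]$ to $1$.
\end{theorem}
\begin{proof}
Specialization commutes with tensor products. So $\sH(L)$ is the quotient of
\[\bigoplus_{\bu,\bp}\cP_{\bp-\bu}\otimes\cP_{\bu-\pi\bp}\]
by the relations $f\gamma\otimes f'=f\otimes\gamma f'$, where $\gamma$ runs over the generators of $\mathsf S$.

The first row of the table says that any monomial in the $a_{ij}$ can be moved across the tensor sign. Hence $f\otimes f'\mapsto ff't^\bp$ identifies the quotient by these relations with $\cP[t_i^{\pm1}]_0$.

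Now let $\gamma$ be one of the other generators, and let $\gamma_+,\gamma_-$ be its two entries in the table. If $\bp$ is its value below $\gamma$, the relation becomes
\[ff't^\bp\,(\gamma_+-t^\delta\gamma_-)=0.\]
Every monomial whose product with the bracket has degree $0$ occurs as $ff't^\bp$: take $f'=1$ and $\bu=\pi\bp$ below $\gamma$. So these relations span the degree $0$ part of the ideal generated by the elements $\gamma_+-t^\delta\gamma_-$. Up to units, the second and third rows give the two equations \eqref{eq:R}. The fourth gives the off-diagonal entries of $\bA=\bt\,\Phi^L_\beta\bA\Phi^R_\beta\,\bt^{-1}$, which follows from them.

Finally, $\Lambda_c$ lowers $p_i$ by one for each $i$ with $c(i)=c$, and it preserves symbols. It therefore acts by $\prod_{c(i)=c}t_i^{-1}$. The class $[L]$ is $1\otimes1$ in the summand $\bu=\bp=0$.
\end{proof}

\subsection{Knots and links}
The equations \eqref{eq:R} differ from \eqref{eq:KCH} only in having one variable for each strand rather than one for each component. The grading removes the extra variables.

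\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each component $c$,
\[\prod_{c(i)=c}\tau_i=(-g)^{-n_c}\,(-g\nu_c^{-2})^{w_c}\,\Lambda_c^{-1},\]
which is the entry \eqref{eq:Lambda} of $\bL$. Hence $\cP[t_i^{\pm1}]$ is the Laurent polynomial ring over $\cP[\Lambda_c^{\pm1}]$ in the $\tau_i$ with $i$ not leading. Setting these variables equal to $1$ turns $\bt$ into $\bL$, and so turns $\cR$ into $\KCH(L)$.

Coarsen the grading of $\cR$ along the map $\Z^n\to\Z^r$ with $e_i\mapsto e_{c(i)}$. Since the components are the cycles of $\pi$, the degrees $e_{\pi(i)}-e_i$ of the non-leading $\tau_i$ form a basis of the kernel of this map. These $\tau_i$ are units, so the part of $\cR$ of coarse degree $0$ is the Laurent polynomial ring in them over $\cR_0$. Setting them equal to $1$ respects the coarse grading and gives $\cR_0\cong\KCH(L)_0$. With Theorem~\ref{thm:R}, this proves $\sH(L)\cong\KCH(L)_0$.

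For a knot, every $a_{ij}$ has coarse degree $0$, so $\KCH(K)_0=\KCH(K)$. For any link, an operator that annihilates $[L]$ in $\sH_q(L)$ specializes to an element of $\T_r$ that annihilates $1\in\KCH(L)$. Thus $I(L)\subseteq\mathsf{Au}_L$.
\end{proof}

\begin{remark}
For links, $\KCH(L)_0$ can be a proper subalgebra of $\KCH(L)$. For the trivial braid on two strands, the equations \eqref{eq:KCH} hold identically when $U=\lambda_1=\lambda_2=1$. So $a_{12}$ is a nonzero element of nonzero degree.
\end{remark}

\section*{Index of notation}
\noindent\begin{tabular}{lll}
$\Bbbk$, $\Bbbk'$, $z$, $\overline X$, $\doteq$&Scalars and specialization at $q=1$&\S\ref{sec:webs}\\
$\sx_i$, $\sy_i$, $\alpha_{ij}$, $\hat\alpha_{ij}$&Half-cords and the basic cord diagrams&\S\ref{sec:cords}\\
$T_\pm$, $C_\pm$, $\mathsf S$, $\gamma_{ab}$&The two halves of $L$ and their modules&\S\ref{sec:module}\\
$E$, $F$, $\cP$, $\sym$&The two lattices and the symbol map&\S\ref{sec:limit}\\
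$\bA$, $\hA$, $\Phi^L_\beta$, $\Phi^R_\beta$, $\bL$&Matrices of knot contact homology&\S\S\ref{sec:limit}, \ref{sec:background}
\end{tabular}

\begin{thebibliography}{AENV}
\bibitem[AENV]{AENV} M. Aganagi\'c, T. Ekholm, L. Ng and C. Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. \textbf{18} (2014).
\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.
\bibitem[AV]{AV} M. Aganagi\'c and C. Vafa, \emph{Large $N$ duality, mirror symmetry, and a $Q$-deformed $A$-polynomial for knots}, arXiv:1204.4709.
\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014); arXiv:1210.6437.
\bibitem[EENS]{EENS} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, \emph{Filtrations on the knot contact homology of transverse knots}, Math. Ann. \textbf{355} (2013); arXiv:1010.0450.
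\bibitem[GKS]{GKS} D. Gaiotto, S. Rajalingam Kannagi and S. Sanjurjo, \emph{D-branes and the planar limit of Chern--Simons theory I: Link invariants}, arXiv:2506.03246.
\bibitem[GLL]{GLL} S. Garoufalidis, A. Lauda and T. T. Q. L\^e, \emph{The colored HOMFLYPT function is $q$-holonomic}, Duke Math. J. \textbf{167} (2018).
\bibitem[LM]{LM} W. B. R. Lickorish and K. C. Millett, \emph{A polynomial invariant of oriented links}, Topology \textbf{26} (1987).
\bibitem[MOY]{MOY} H. Murakami, T. Ohtsuki and S. Yamada, \emph{HOMFLY polynomial via an invariant of colored plane graphs}, Enseign. Math. \textbf{44} (1998).
\bibitem[Ng05]{Ng05} L. Ng, \emph{Knot and braid invariants from contact homology I, II}, Geom. Topol. \textbf{9} (2005).
\bibitem[Ng14]{Ng14} L. Ng, \emph{A topological introduction to knot contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. \textbf{26} (2014); arXiv:1210.4803.
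\bibitem[QS]{QS} H. Queffelec and A. Sartori, \emph{Mixed quantum skew Howe duality and link invariants of type A}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1504.01225.
\bibitem[Tur]{Tur} V. G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991).
\bibitem[WZ]{WZ} B. Webster and M. Zaimi, \emph{Knot contact homology as a planar limit of Chern--Simons theory}, arXiv:2602.12404.
\end{thebibliography}

\end{document}
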